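\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf i}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\HH}{\mathrm H}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}

\title{On the exponentially small terms in the asymptotic expansion for the Reshetikhin-Turaev invariants of links in fillings of fundamental shadow link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

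\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a sufficiently long rational Dehn filling of a fundamental shadow link complement, and let $K$ be any framed link in $M$ with fixed even colors. We expand the Reshetikhin-Turaev invariants of $(M,K)$ at $e^{2\pi\ii/r}$ as a sum over flat $\mathrm{PSL}(2;\CC)$ connections, with an error that is exponentially smaller than every term. The number of connections tends to infinity with the slopes. Each term is a truncated Gevrey series whose leading coefficient is given by the holonomy of $K$ and the adjoint torsion. The largest term proves the length conjecture, at leading order, for all links in $M$. The other terms show that the invariants detect the volumes of non-geometric representations, and give a lower bound for the rank of the Gilmer-Masbaum evaluation map.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{CY}, Chen and Yang proposed that the Reshetikhin-Turaev invariants of a closed hyperbolic $3$-manifold at $e^{2\pi\ii/r}$, where $\ii=\sqrt{-1}$, grow at a rate given by the complex volume. Ohtsuki and Gang-Romo-Yamazaki refined the proposal as follows.

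\begin{conjecture}[\cite{CY,O,GRY}]\label{VC}
Let $M$ be a closed oriented hyperbolic $3$-manifold with adjoint twisted Reidemeister torsion $\mathrm{Tor}(M)$. As $r$ tends to infinity through odd integers,
$$\RT_r(M)=\frac{C_r}{\sqrt{\pm\mathrm{Tor}(M)}}\,e^{\frac r{4\pi}(\Vol(M)+\ii\CS(M))}\Big(1+O\Big(\frac1r\Big)\Big),\qquad |C_r|=1.$$
\end{conjecture}

Analytically continued Chern-Simons theory \cite{Wi} suggests more. The right hand side should be the largest term of a sum over flat connections, and inserting a link should multiply each term by a trace of its holonomy. For a framed link $K$ whose components $K_j$ have even colors $m_j$, and for $\rho:\pi_1(M)\to\mathrm{PSL}(2;\CC)$, write
$$\tr_\rho(K)=\prod_j\tr\mathrm{Sym}^{m_j}\rho(K_j).$$
For a knot of color $2$ and complex length $l$ this is $1+2\cosh l$. The prediction for the largest term is the length conjecture of Agarwal-Gang-Lee-Romo, which Panitch-Romo stated for Dehn fillings. Its leading order takes the following form.

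\begin{conjecture}[{cf. \cite{AGLR}, \cite[Conjecture 2.19]{PR}}]\label{LC}
Let $\rho_M$ be the holonomy representation of $M$. For every framed link $K\subset M$ with fixed even colors,
$$\lim_{r\to\infty}\frac{\RT_r(M,K)}{\RT_r(M)}=\tr_{\rho_M}(K).$$
\end{conjecture}

Every closed oriented $3$-manifold is a Dehn filling of a fundamental shadow link complement \cite{CT}. Wong and Yang \cite{WY1,WY4} proposed to reach Conjecture \ref{VC} by coloring the cores of such a filling and increasing the corresponding cone angles from $0$ to $2\pi$, and they treated small angles. Pandey and Wong \cite{PW} treated long rational fillings with angles less than $\pi$. The angle $2\pi$ was reached for long integral fillings by Shen \cite{Sh} and by Meng-Wu-Yang-Yang \cite{MWYY}, who also note that their argument extends to rational slopes. Shen proved Conjecture \ref{LC} for the cores of these fillings, and the length conjecture for twist knots is studied in \cite{PR}. The other flat connections of one closed manifold are studied by Wheeler \cite{Wh} in connection with quantum modularity.

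The expansions in \cite{PW,Sh,MWYY} have a single exponential term, and the links there come from the shadow link or from the cores. In this paper we allow an arbitrary link and determine the smaller terms as well.

Let $N$ be a fundamental shadow link complement with $n$ cusps. On the $i$-th cusp let $(u_i,v_i)$ be the standard basis and $\tau_i$ the cusp shape. Let $M$ be the filling along the slopes $\Upsilon_i=p_iu_i+q_iv_i$, where $q_i>0$, let $\gamma_i$ be the core curves, and put $\ell_i=|p_i+q_i\tau_i|$. Write $\HH$ for logarithmic holonomy. If the numbers $k_i/\ell_i$ are small, there is a unique character $\rho_\bk$ of $N$ near the complete structure with
$$\HH(\Upsilon_i)=2\pi\ii\,k_i,\qquad i=1,\dots,n.$$
For positive integers $k_i$ it is a character of $M$, namely the holonomy of a hyperbolic structure with cone angle $2\pi k_i$ along $\gamma_i$. In particular $\rho_{\mathbf 1}=\rho_M$ for $\mathbf 1=(1,\dots,1)$. We denote by $\mathbb T_{(N,\Upsilon)}$ the adjoint torsion of $N$ with respect to the filling slopes.

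\begin{theorem}\label{main}
Given $N$, there are positive constants $\epsilon,\eta,\eta',\sigma,\ell_0$ such that the following holds whenever all $\ell_i\geq\ell_0$. Let
$$\mathcal K=\{\bk\mid k_i\text{ is odd},\ 0<k_i\leq\eta\ell_i,\ \Vol(\rho_\bk)>\Vol(N)-\epsilon\}.$$
\begin{enumerate}[(1)]
\item The set $\mathcal K$ contains every $\bk$ with odd entries $0<k_i\leq\eta'\ell_i$, and $\Vol(\rho_\bk)$ is strictly decreasing in each $k_i$.
\item For every framed link $K\subset M$ with fixed even colors there are numbers $S^K_{\bk,j}=O(\sigma^{-j}j!)$ such that, as $r$ tends to infinity through odd integers,
$$\RT_r(M,K)=C_r\sum_{\bk\in\mathcal K}e^{\frac r{4\pi}(\Vol(\rho_\bk)+\ii\CS(\rho_\bk))}\sum_{0\leq j\leq\sigma r}\frac{S^K_{\bk,j}}{r^j}+O\Big(e^{\frac r{4\pi}(\Vol(N)-\epsilon)}\Big).$$
Here $C_r$ has norm $1$ and does not depend on $K$, and
$$S^K_{\bk,0}=\tr_{\rho_\bk}(K)\,\frac{\prod_{i=1}^n(-1)^{\frac{k_i-1}2}\,2\sinh\frac{\HH(\gamma_i)}2}{\sqrt{\pm\mathbb T_{(N,\Upsilon)}(\rho_\bk)}},$$
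where the square root is continuous in $\bk$, regarded as a real parameter. Moreover, $S^\emptyset_{\bk,0}\neq0$.
\end{enumerate}
\end{theorem}

By Porti's surgery formula \cite{Po}, $S^\emptyset_{\mathbf 1,0}=1/\sqrt{\pm\mathrm{Tor}(M)}$, so the term $\bk=\mathbf 1$ with $K=\emptyset$ is the known expansion of Conjecture \ref{VC}. The constants $\epsilon$ and $\ell_0$ do not depend on $K$. Hence a single filling serves for all links.

\begin{theorem}\label{length}
Conjecture \ref{LC} is true for every link in every filling $M$ of Theorem \ref{main}. The ratio has a complete asymptotic expansion in powers of $1/r$.
\end{theorem}

Let $G_r$ be the term $\bk=\mathbf 1$ in Theorem \ref{main} for $K=\emptyset$. It is determined by the asymptotic series of $\RT_r(M)$ and the order of truncation, so the smaller terms can be recovered from the invariants themselves.

\begin{theorem}\label{second}
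Suppose that $\Vol(\rho_\bk)$ attains its maximum on $\mathcal K\smallsetminus\{\mathbf 1\}$ at a single index $\bk^*$. This always holds if $n=1$, with $\bk^*=3$. Then
$$\lim_{r\to\infty}\frac{4\pi}r\log|\RT_r(M)-G_r|=\Vol(\rho_{\bk^*}).$$
\end{theorem}

Finally, regard $(\RT_r(M,K))_r$ as a sequence defined for all large odd $r$, on which $\CC(A)$ acts through $A=e^{\pi\ii/r}$. These sequences are values of the evaluation map of Gilmer and Masbaum \cite{GM} on the Kauffman bracket skein module.

\begin{theorem}\label{rank}
For $M$ as in Theorem \ref{main}, the $\CC(A)$-span of the sequences $(\RT_r(M,K))_r$ has dimension at least $\frac{\eta'}3\max_i\ell_i$.
\end{theorem}

These results need long slopes. They do not prove Conjecture \ref{VC} for all closed hyperbolic $3$-manifolds. They also say nothing about flat connections of volume below $\Vol(N)-\epsilon$, and we do not compare the higher coefficients in Theorem \ref{length} with the state integrals of \cite{AGLR,PR}.

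\subsection*{Plan of this paper}
Section 2 collects the results that we use. In Section 3 we show that, after inserting any link, the invariants of the shadow link are given by an analytic symbol which is even in each variable (Proposition \ref{local}). For the empty link this is the reflection symmetry conjectured by Chen-Murakami \cite{CM} and proved with exponential accuracy in \cite{Sh,MWYY}. Its use to cancel Fourier coefficients, and the use of Gevrey estimates, come from those papers; we give a different proof based on a recurrence. In Section 4 we derive a Poisson summation formula for rational slopes in which only odd frequencies occur (Proposition \ref{poisson}). In Section 5 we evaluate the Fourier coefficients, uniformly in the slopes, and prove the theorems.

\section{Preliminaries}

\subsection{Relative Reshetikhin-Turaev invariants}\label{RRT}

We use the skein theoretic $SO(3)$ invariants of \cite{BHMV,Li}, normalized as in \cite[Section 2.1]{PW}. For odd $r$ put
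$$h=\frac{2\pi}r,\qquad A=e^{\ii h/2},\qquad [m]=\frac{\sin mh}{\sin h},\qquad\mu_r=\frac{2\sin h}{\sqrt r}.$$
To a color $a\in\{0,2,\dots,r-3\}$ we attach the coordinate
$$x=h(a+1)-\pi\in h(\ZZ+\tfrac12),$$
and call such values \emph{lattice points}. A loop of color $1$ around a strand of color $a$ multiplies it by $2\cos x$. The twist coefficient is $\theta_a=A^{a(a+2)}$, and the $S$-matrix is $S_{ab}=\mu_r[(a+1)(b+1)]$.

Suppose a colored graph meets a $2$-sphere in points of even total color. Consider the skein space of a ball with these boundary points, modulo the kernel of the pairing that glues two balls. Its dimension is the number of admissible colorings of a trivalent tree. Let $\{e_\alpha\}$ be a basis with Gram matrix $G$. Up to a factor that depends only on $r$, the invariant is unchanged if we cut along the sphere and cap off the two sides by $\sum(G^{-1})_{\alpha\beta}\,e_\alpha\otimes e_\beta$ \cite{BHMV,Li}.

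\subsection{Fundamental shadow links}

A \emph{block} is the exterior of a tetrahedral graph in $S^3$. Its boundary consists of four pairs of pants and six annuli. The complement $N$ of a fundamental shadow link $L\subset M_c=\#^{c+1}(S^2\times S^1)$ is glued from $c$ blocks along the pants, and $\Vol(N)=2cv_8$, where $v_8$ is the volume of the regular ideal octahedron. Each pair of pants closes up to a sphere in $M_c$ that meets $L$ three times. The facts in this subsection are collected in \cite[Section 2]{PW}.

For a vector $x$ indexed by the components of $L$, let $x_s$ be the six-tuple that it induces on the $s$-th block. Give $L$ the framing of the longitudes $v_i$, and let $\iota_i$ be the integers recording the mutations. Costantino's formula \cite{C2} reads, in our coordinates,
\begin{equation}\label{FSL}
Z_r(\ba):=\RT_r(M_c,L,\ba)=\omega_r\prod_{i=1}^ne^{\ii\iota_ix_i^2/4h}\prod_{s=1}^c\mu_r^{-1}\,6j(\ba_s).
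\end{equation}
Here $6j$ is the quantum $6j$-symbol. Throughout, $\omega_r$ denotes a number of norm $1$ which does not depend on $\ba$ or on any inserted link, and which may change from line to line.

For small real $x\in\RR^6$, let $V(x)$ be the volume of the hyperideal tetrahedron with dihedral angles $|x_e|$. It extends holomorphically to a neighborhood of $0$, it is even in each variable, $V(0)=v_8$, and its Hessian at $0$ is negative definite. Put
$$\Phi(x)=\sum_{s=1}^cV(x_s)+\frac\ii4\sum_{i=1}^n\iota_ix_i^2.$$
The characters of $N$ near the complete structure form a holomorphic family $\rho_x$ with
\begin{equation}\label{hol}
\HH(u_i)=2\ii x_i,\qquad\HH(v_i)=2\partial_i\Phi(x).
\end{equation}
Consequently
\begin{equation}\label{taylor}
\Phi(x)=cv_8+\frac\ii2\sum_i\tau_ix_i^2+E(x),\qquad\im\tau_i>0,
\end{equation}
where $E=O(|x|^4)$ is even in each variable.

Let $p_ip_i'+q_iq_i'=1$ and $\gamma_i=-q_i'u_i+p_i'v_i$. At a point where $\HH(\Upsilon_i)=2\pi\ii k_i$, the complex volume is
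\begin{equation}\label{CV}
\Vol+\ii\CS=2\Phi+\ii\CS(N)-\sum_i\frac{\HH(u_i)\HH(v_i)}{4\ii}+\sum_i\frac{\pi k_i\HH(\gamma_i)}2 .
\end{equation}
The real part is due to Neumann-Zagier \cite{NZ}. The imaginary part is Yoshida's theorem \cite{Y} for $\bk=\mathbf 1$, and in general it is the definition of \cite{WY1}.

Let $\mathbb G(x_s)$ be the Gram matrix, with diagonal entries $1$ and other entries $-\cos x_e$. By \cite[Theorem 1.1]{WY3},
\begin{equation}\label{tor}
\mathbb T_{(N,\Upsilon)}(\rho_x)=\pm2^{3c}\det\Big(\frac{\partial\HH(\Upsilon_i)}{\partial\HH(u_j)}\Big)\prod_{s=1}^c\sqrt{\det\mathbb G(x_s)}.
\end{equation}

\subsection{Skein algebras}\label{skein}

Number the edges of the tetrahedral graph so that the vertices are $123$, $156$, $246$ and $345$. The block is $\Sigma\times[0,1]$, where $\Sigma$ is a four-holed sphere whose boundary curves are the meridians of the edges $2,3,5,6$. The meridian of edge $1$ is a curve $X$ on the top, and the meridian of edge $4$ is a curve $Y$ on the bottom.

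Let $\mathcal R$ be the polynomial ring over $\CC[A^{\pm1}]$ in the boundary curves. By \cite{BP}, the skein algebra $\mathcal A$ of $\Sigma$ is generated over $\mathcal R$ by $X$, $Y$ and a third curve $Z$. They satisfy
\begin{equation}\label{BP}
A^2XY-A^{-2}YX=(A^4-A^{-4})Z+(A^2-A^{-2})R_Z,\qquad R_Z\in\mathcal R,
\end{equation}
and its two cyclic permutations. A further relation expresses $Z^2$ as an $\mathcal R$-linear combination of $XYZ$, $X^2$, $Y^2$, $X$, $Y$, $Z$ and $1$. The skein algebra of a pair of pants is the polynomial ring in its boundary curves.

A \emph{twisted representation} of an oriented $3$-manifold is a homomorphism from the fundamental group of its oriented frame bundle to $\mathrm{SL}(2;\CC)$ which sends the generator of $\pi_1SO(3)$ to $-1$. It induces a $\mathrm{PSL}(2;\CC)$ representation $\rho$. Taking holonomies, it evaluates framed links and tangles at $A=1$, compatibly with gluing. A link $K$ with even colors evaluates to $\tr_\rho(K)$. The characters of the skein algebra of a handlebody at $A=1$ are the evaluations in twisted representations \cite{Ba,Bu}.

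\subsection{Quantum $6j$-symbols}

Let $T_1,\dots,T_4$ be the half sums of the colors at the vertices, and let $Q_1,Q_2,Q_3$ be the half sums along the quadrilaterals. Then
$$6j(\ba)=\prod_{i=1}^4\Bigg(\ii^{-T_i}\sqrt{\frac{\prod_j[Q_j-T_i]!}{[T_i+1]!}}\Bigg)\sum_k\frac{(-1)^k[k+1]!}{\prod_i[k-T_i]!\prod_j[Q_j-k]!}.$$
We use the following bounds from \cite{BDKY}; for the strict one see also \cite[Section 5.1]{PW} and \cite[Section 2]{MWYY}.

\begin{lemma}\label{gap}
For all admissible colors, $|6j(\ba)|=O(r^Ce^{v_8/h})$ with an absolute constant $C$. For each $\delta>0$ there is $\epsilon>0$ such that $|6j(\ba)|=O(e^{(v_8-\epsilon)/h})$ whenever some $|x_e|\geq\delta$.
\end{lemma}

Suppose now that all $|x_e|<\pi/4$, and put $W(x)=|6j(\ba)|$. Since $[m]$ is positive for $0<m<r/2$ and negative for $r/2<m<r$, all terms of the sum have the same sign, which depends only on $r$. Thus $W>0$. The phase of the $i$-th prefactor depends only on $T_i$ and $r$, and its square depends only on $r$. Each pair of pants occurs twice among the blocks, so we may replace $6j$ by $W$ in (\ref{FSL}).

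For $J\in\mathcal A$, let $w(J)$ be the Kauffman bracket of the colored tetrahedral graph together with $J$, divided by the bracket of the graph alone. Put $W^J=w(J)W$. The boundary curves act by the scalars $2\cos x_e$, and
\begin{equation}\label{XY}
W^{XJ}=2\cos x_1\,W^J,\qquad W^{JY}=2\cos x_4\,W^J.
\end{equation}
The curve $Y$ is tridiagonal in the basis that diagonalizes $X$ \cite{KR,MP}. Displaying only the variable $x_1$, this says
\begin{equation}\label{rec}
W^{YJ}(x_1)=\beta_+W^J(x_1+2h)+\beta_0W^J(x_1)+\beta_-W^J(x_1-2h),
\end{equation}
where
$$\beta_\pm=\frac{4R(x_1\pm h)}{\sin x_1\sin(x_1\pm h)},\qquad R(t)=\Big(\prod_{\pm,\pm}\cos\frac{t\pm x_2\pm x_3}2\cos\frac{t\pm x_5\pm x_6}2\Big)^{1/2},$$
and $\beta_0\sin(x_1+h)\sin(x_1-h)$ is a polynomial in $\cos h$ and the $\cos x_e$. For $J=\emptyset$, equations (\ref{XY}) and (\ref{rec}) give the three-term recurrence for the $6j$-symbol, whose limit as $h\to0$ is the cosine law of the hyperideal tetrahedron.

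\subsection{Analytic symbols}

A family $a(x,h)$ of holomorphic functions of $x$ on a domain $D$ is an \emph{analytic symbol of type $C$} if there are holomorphic functions $a_j$ and a constant $C'$ such that
$$\Big|a(x,h)-\sum_{j<m}a_j(x)h^j\Big|\leq C'C^mm!\,h^m$$
for all $m\geq0$, all $x\in D$ and all small $h$. We use the following standard properties \cite{Sj}.
\begin{enumerate}[(S1)]
\item For $0<\sigma\leq1/C$, truncating the series at $j\leq\sigma/h$ gives an error $O(e^{-\sigma/2h})$. In particular, symbols with the same series differ by an exponentially small amount.
\item Symbols of type $C$ form an algebra, which contains all functions holomorphic in $(x,h)$ near $\overline D\times\{0\}$.
\item On a smaller domain, shifts of $x$ by multiples of $h$ are symbols. So are inverses and square roots when $a_0$ does not vanish.
\item Let $E_2(z)$ be holomorphic on the ball $|z|<2\varrho$ in $\CC^n$, with $|E_2(z)|\leq|z|^2/16$. Let $a$ be a symbol of type $C$ there, and let $f=-\frac12\sum z_i^2+E_2$. Then
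$$(2\pi h)^{-n/2}\int_{z\in\RR^n,\ |z|<\varrho}e^{f(z)/h}a(z,h)\,dz$$
is a symbol with leading term $a_0(0)/\sqrt{\det(-f''(0))}$. Its type depends only on $C$, $\varrho$ and $n$, and it is holomorphic in any holomorphic parameters.
\end{enumerate}

From now on, $\delta$ and $\epsilon$ are small positive constants that depend only on $N$ and may be decreased finitely many times. Implied constants may depend on the slopes and on $K$. A quantity is \emph{negligible} if it is $O(e^{(cv_8-\epsilon)/h})$, and \emph{even} means even in each variable. Let $D$ be the polydisc $\{|x_i|<4\delta\}$, in six or in $n$ variables.

\section{Computation of the relative Reshetikhin-Turaev invariants}

We first treat a single block, then a block containing a link, and finally an arbitrary link in $N$.

\begin{proposition}\label{symbol}
There is an even analytic symbol $b$ near $\overline D\subset\CC^6$, with $b_0=\big(8\sqrt{-\det\mathbb G}\big)^{-1/2}$, such that at the lattice points of $D$
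$$\mu_r^{-1}W(x)=e^{V(x)/h}\big(b(x,h)+O(e^{-\epsilon/h})\big).$$
\end{proposition}

\begin{proof}
Let $\{m\}!=\prod_{j=1}^m2\sin jh$ and let $\Lambda$ be the Lobachevsky function. Apply Stirling's series to $m!$ and the Euler-Maclaurin formula to $\log(\sin t/t)$. For $t=hm$ in a compact subinterval of $(0,\pi)$, this gives
$$\{m\}!=h^{-1/2}e^{-\Lambda(t)/h}\big(s(t,h)+O(e^{-\epsilon/h})\big),$$
where $s$ is an analytic symbol with $s_0=\sqrt{2\pi\sin t}$. The identity $|\{m\}!\,\{r-1-m\}!|=r$ converts $[k+1]!$ and $[T_i+1]!$ into factorials of this range.

The exponent of the $k$-th term of $W$ is a strictly concave function of $hk$. It has a nondegenerate maximum $V(x)$ near $hk=7\pi/4$ \cite[Section 5.1]{PW}, and the terms away from this point are exponentially smaller. Apply Poisson summation near the maximum. The nonzero frequencies are exponentially smaller, as one sees by shifting the contour by a small imaginary amount. By (S3) and (S4), the zero frequency gives a symbol $b$, holomorphic for complex $x$ near $0$. The power of $h$ and the value of $b_0$ are those of \cite[Theorem 2]{CM} and \cite{WY4}, written in the shifted coordinate $x$; compare \cite[Section 1]{MWYY}.

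It remains to make $b$ even. Take real $x$ with $x_1\neq0$, and insert the expansion into the recurrence. The lattice points become dense as $h\to0$, so
\begin{equation}\label{formal}
\sum_\pm\beta_\pm e^{(V(x_1\pm2h)-V(x_1))/h}\,b(x_1\pm2h)+(\beta_0-2\cos x_4)\,b(x_1)=0
\end{equation}
holds as a formal power series in $h$. The reflection $x_1\mapsto-x_1$ fixes $V$ and $\beta_0$ and exchanges $\beta_+$ with $\beta_-$. Hence $b(-x_1)$ also solves (\ref{formal}).

Write $b(-x_1)/b(x_1)=\sum u_jh^j$, and suppose that $u_0,\dots,u_{j-1}$ do not depend on $x_1$. The coefficient of $h^{j+1}$ in (\ref{formal}) for $b(-x_1)$ then gives
$$\frac{R(x_1)\,b_0\,\sinh(2\partial_1V)}{\sin^2x_1}\;\partial_1u_j=0.$$
Since $\partial_1V\neq0$ for small $x_1\neq0$, we get $\partial_1u_j=0$. So the quotient is independent of $x_1$, and it equals its value $1$ at $x_1=0$. By tetrahedral symmetry the series of $b$ is even in every variable. By (S1) we may replace $b$ by its average over all changes of signs.
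\end{proof}

\begin{lemma}\label{gen}
The algebra $\mathcal A$ is spanned over $\mathcal R$ by the elements $X^iY^j$ and $X^iZY^j$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be their span. It is stable under left multiplication by $X$ and right multiplication by $Y$. By (\ref{BP}) and its permutations,
$$YX\in\mathcal RXY+\mathcal RZ+\mathcal R,\quad ZX\in\mathcal RXZ+\mathcal RY+\mathcal R,\quad YZ\in\mathcal RZY+\mathcal RX+\mathcal R.$$
Thus $YZ\in\mathcal E$, hence $XYZ\in\mathcal E$, hence $Z^2\in\mathcal E$. By induction on $i$, the first two inclusions now show that $YX^iU$ and $ZX^iU$ lie in $\mathcal E$ for $U\in\{1,Z\}$. So $\mathcal E$ is a left ideal containing $1$.
\end{proof}

\begin{proposition}\label{block}
There is an even analytic symbol $d$ near $\overline D$ with the following property. For each $J\in\mathcal A$ there are polynomials $P_J,Q_J$ in $A^{\pm1}$, $1/\cos h$ and the $\cos x_e$ such that, at the lattice points of $D$,
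$$\mu_r^{-1}W^J(x)=e^{V(x)/h}\big(P_Jb+Q_Jd+O(e^{-\epsilon/h})\big).$$
The function $w_x(J)=(P_J+Q_Jd_0/b_0)|_{h=0}$ is the evaluation of $J$ in a twisted representation of the block. For real $x$, the induced representation is either always the holonomy of the doubled hyperideal tetrahedron with angles $|x_e|$, or always its complex conjugate.
\end{proposition}

\begin{proof}
For a function $f$ of $x$ put
$$\mathcal Df(x_1)=\frac{R(x_1+h)f(x_1+2h)-R(x_1-h)f(x_1-2h)}{\sin x_1}.$$
We have $2\cos x_1-2\cos(x_1\pm2h)=\pm4\sin h\sin(x_1\pm h)$. So (\ref{XY}) and (\ref{rec}) give $W^{(XY-YX)J}=16\sin h\,\mathcal DW^J$. By (\ref{BP}),
\begin{equation}\label{Zact}
W^{ZJ}=\frac1{2\cos h}\Big(W^{XYJ}-R_ZW^J-8\ii A^{-2}\mathcal DW^J\Big).
\end{equation}
Define $d=e^{-V/h}\mathcal D(e^{V/h}b)$. As $V$, $b$ and $R$ are even, the numerator is odd in $x_1$ and even in the other variables. Hence $d$ is holomorphic and even. It is a symbol by (S3) and the maximum principle in $x_1$. At lattice points $|\sin x_1|\geq\sin(h/2)$, so the error in Proposition \ref{symbol} stays exponentially small under $\mathcal D$. The first assertion now follows from Lemma \ref{gen}, (\ref{XY}), and (\ref{Zact}) with $J=\emptyset$.

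Fix real $x$ with $x_1\neq0$. By (\ref{XY}), (\ref{rec}) and (\ref{Zact}), each generator $U\in\{X,Y,Z\}$ satisfies
$$W^{UJ}(x_1)=\sum_{|m|\leq1}c_{U,m}(x,h)\,W^J(x_1+2mh),$$
where the coefficients do not depend on $J$ and converge as $h\to0$. Divide by $W$ and let $h\to0$. We obtain
$$w_x(UJ)=w_x(J)\sum_mc_{U,m}(x,0)e^{2m\partial_1V}=w_x(U)\,w_x(J).$$
Thus $w_x$ is a character of $\mathcal A$ at $A=1$. By analytic continuation this holds for all $x\in D$.

The element $Z$ satisfies a quadratic equation over the six meridians at $A=1$. Hence at most two characters give the meridians the values $2\cos x_e$. The holonomy of the doubled tetrahedron gives one of them: the meridians are products of reflections in adjacent faces, and outward unit normals lift them to matrices of trace $-2\cos x_e$, whose values for the blackboard framing are $2\cos x_e$. Its complex conjugate gives the other. The two are distinct for all small $x$, including $x=0$, because the tetrahedron is nondegenerate. The last assertion follows by continuity.
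\end{proof}

Now let $K\subset N$ be a framed link with fixed even colors, and let $Z_r^K(\ba)=\RT_r(M_c,L\cup K,\ba)$. Fix an even smooth function $\psi:\RR^n\to[0,1]$ which equals $1$ on $[-2\delta,2\delta]^n$ and is supported in $(-3\delta,3\delta)^n$.

\begin{proposition}\label{local}
There is an even analytic symbol $B^K$ on $D\subset\CC^n$, whose type depends only on $N$, such that for all colors $\ba$
$$Z^K_r(\ba)=\omega_r\,\psi(x)\,e^{\Phi(x)/h}B^K(x,h)+O\big(e^{(cv_8-\epsilon)/h}\big).$$
Its leading term is $B^K_0(x)=\tr_{\rho_x}(K)\prod_sb_0(x_s)$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: Colors away from the center.}
Compute $Z_r^K$ by Turaev's shadow formula \cite{Tu,C2}, of which (\ref{FSL}) is the case $K=\emptyset$. A shadow of $L\cup K$ is obtained from that of $L$ by attaching an annulus along a generic projection of each component of $K$. Colors of adjacent regions across these projections differ by a bounded amount. So there are boundedly many states, and in each state the $c$ old vertices have colors within a bounded distance of $\ba_s$.

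Each new vertex has an edge of bounded color. Its $6j$-symbol is a sum of boundedly many terms, each a product of boundedly many nonzero quantum integers raised to powers $\pm1$ or $\pm\frac12$. These weights, and the weights of the regions, are bounded by a power of $r$. By Lemma \ref{gap}, $Z^K_r(\ba)$ is negligible if some $|x_i|\geq2\delta$. By (\ref{taylor}), so is $\psi e^{\Phi/h}$.

\medskip
\noindent\textbf{Step 2: Cutting along the pants.}
Since its colors are even, $K$ is a linear combination of links of color $1$ that meet every pair of pants in an even number of points. Consider one such link, and a pair of pants $P$ that it meets in $2j$ points. For $x\in D$ and large $r$, the space attached to the corresponding sphere has dimension $4^j$: we may fuse the $2j$ points one at a time with a point of $L$, and every resulting coloring is admissible.

Group the points into $j$ pairs, and let $g,g'$ generate $\pi_1(P)$. Join each pair by an arc in a collar of $P$ that represents one of $1,g,g',gg'$, and cap off the three points of $L$ by a trivalent vertex. This gives $4^j$ vectors $e_\alpha$. Their Gram matrix is the value of the colored theta graph times a matrix $G_P$. By Section \ref{skein}, the entries of $G_P$ are polynomials in $A^{\pm1}$ and the three numbers $2\cos x_i$.

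At $A=1$, the matrix $G_P$ is the Gram matrix of the vectors in $(\CC^2)^{\otimes2j}$ obtained by evaluating the arcs in the twisted representation of $P$ with boundary values $2\cos x_i$. For $x\in\overline D$ this representation is irreducible, since it is close to that of the thrice-punctured sphere. So the images of $1,g,g',gg'$ are a basis of $\mathrm{End}(\CC^2)$, and $\det G_P\neq0$. Note that this condition on $D$ does not depend on $j$. It follows that the $e_\alpha$ form a basis for large $r$, and that $G_P^{-1}$ is even and holomorphic near $\overline D\times\{0\}$.

Cut along all the spheres as in Section \ref{RRT}, and compare with the same computation for the empty link. The invariant of our link equals
\begin{equation}\label{cut}
Z_r(\ba)\sum_{\alpha,\beta}\ \prod_P(G_P^{-1})_{\alpha_P\beta_P}\prod_{s=1}^cw\big(J_s^{\alpha\beta}\big),
\end{equation}
where $J_s^{\alpha\beta}$ is the part of the link in the $s$-th block, closed up by the chosen arcs. By (\ref{FSL}) and Proposition \ref{block}, this has the asserted form with
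$$B=\sum_{\alpha,\beta}\ \prod_P(G_P^{-1})_{\alpha_P\beta_P}\prod_{s=1}^c\big(P_{J_s^{\alpha\beta}}\,b+Q_{J_s^{\alpha\beta}}\,d\big)(x_s).$$
This symbol is even. By (S2) its type is bounded by the types of $b$ and $d$. Let $B^K$ be the corresponding linear combination.

\medskip
\noindent\textbf{Step 3: The leading term.}
The twisted representations of Proposition \ref{block} have equal and irreducible characters on glued pairs of pants. So they glue to a twisted representation of $N$, which induces a unique character $\rho'_x$ in $\mathrm{PSL}(2;\CC)$. At $A=1$, the sum $\sum(G_P^{-1})_{\alpha\beta}\,e_\alpha\otimes e_\beta$ is the identity of $(\CC^2)^{\otimes2j}$. Hence the sum in (\ref{cut}) tends to the evaluation of the link in this representation, and $B^K_0=\tr_{\rho'_x}(K)\prod_sb_0(x_s)$.

The alternative in Proposition \ref{block} depends only on the oriented block. Therefore either $\rho'_x=\rho_x$, or $\rho'_x$ is the corresponding deformation of the complex conjugate of the complete structure. To decide, let $K$ be the peripheral curve $pu_i+v_i$ with color $2$ and the framing given by the torus. Fusing it with $L_i$ gives, up to a factor tending to $1$,
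$$Z^K_r(a_i)=\sum_{m\in\{-2,0,2\}}(\theta_{a_i+m}/\theta_{a_i})^p\,Z_r(a_i+m).$$
Since $\theta_{a_i+2}/\theta_{a_i}\to e^{2\ii x_i}$, we get $\tr_{\rho'_x}(K)=1+2\cosh(2\partial_i\Phi+2\ii px_i)$. For the conjugate family, the terms of order $x_i^2$ would give $(p+\tau_i)^2=(p+\overline\tau_i)^2$ for all $p\in\ZZ$. This is impossible, so $\rho'_x=\rho_x$.
\end{proof}

\section{Poisson summation formula}

Choose a continued fraction expansion $[c_1,\dots,c_\zeta]$ of $p/q$, so that, up to an overall sign,
$$\begin{pmatrix}c_\zeta&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}c_1&-1\\1&0\end{pmatrix}=\begin{pmatrix}p&-q'\\q&p'\end{pmatrix}.$$
We use these $p',q'$ to define the core curves $\gamma_i$. Let $T=\mathrm{diag}(\theta_a)$, let $e_0$ be the basis vector of color $0$, and put $v_{p/q}=T^{c_\zeta}S\cdots T^{c_1}Se_0$. Any link $K\subset M$ can be isotoped into $N$. Replacing each rational surgery by integral surgery on a chain, as in \cite[Section 3]{PW}, gives
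\begin{equation}\label{surg}
\RT_r(M,K)=\omega_r\sum_\ba Z^K_r(\ba)\prod_{i=1}^nv_{p_i/q_i}(a_i).
\end{equation}
The next lemma is a form of the relation between the torus representations and the Weil representation; compare \cite{J}.

\begin{lemma}\label{weil}
Let $f$ be a smooth even function supported in $(-\pi,\pi)$, and put
$$\widetilde f(y)=\frac1{\sqrt{2\pi hq}}\int_\RR e^{\frac\ii{2hq}(px^2-2xy+p'y^2)}f(x)\,dx.$$
Then, with $\omega_r$ independent of $f$,
$$\sum_av_{p/q}(a)\,f\big(h(a+1)-\pi\big)=\omega_r\sum_{k>0\text{ odd}}(-1)^{\frac{k-1}2}\Big(\widetilde f(\pi k+h)-\widetilde f(\pi k-h)\Big).$$
\end{lemma}

\begin{proof}
Regard a vector $g$ as a function of the odd integer $m=a+1$, and extend it to an odd $r$-periodic function on $\ZZ$. Define the tempered distribution
$$\Delta_g=\frac12\sum_{m\in\ZZ}(-1)^{m+1}g(m)\,\delta_{hm-\pi}.$$
As $r$ is odd, the substitution $m\mapsto r-m$ shows that $\Delta_g$ is even, and that $\langle\Delta_g,f\rangle=\sum_ag(a+1)f(h(a+1)-\pi)$.

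The periodic extension of $\theta_a$ is $(-1)^{m+1}A^{m^2-1}$, which is a constant of norm $1$ times $e^{\ii x^2/2h}$ at $x=hm-\pi$. So $\Delta_{Tg}=\omega_re^{\ii x^2/2h}\Delta_g$.

Let $\mathcal F$ be the Fourier transform with kernel $(2\pi h)^{-1/2}e^{\ii xy/h}$. The distribution $\Delta_g$ is antiperiodic with period $2\pi$. By Poisson summation, $\mathcal F\Delta_g$ is supported on $h(\ZZ+\frac12)=h\ZZ-\pi$. Its mass at $hm'-\pi$ is
$$\frac1{2\sqrt r}\sum_{m\bmod r}(-1)^{m+1}g(m)\,(-1)^{m+m'}\ii^re^{\ii hmm'}=\frac{(-1)^{m'+1}\ii^{r+1}}{\sqrt r}\sum_{\substack{0<m<r\\m\text{ odd}}}g(m)\sin hmm'.$$
Since $S_{ab}=\frac2{\sqrt r}\sin h(a+1)(b+1)$, this says $\mathcal F\Delta_g=\ii^{r+1}\Delta_{Sg}$.

Therefore $\Delta_{v_{p/q}}$ is, up to a constant of norm $1$, the image of $\Delta_{e_0}$ under the metaplectic operator of the matrix above. On even distributions, this operator has the kernel in the definition of $\widetilde f$, again up to a constant of norm $1$ \cite[Chapter 4]{Fo}. Finally,
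$$\Delta_{e_0}=\frac12\sum_{k\text{ odd}}(-1)^{\frac{k+1}2}\big(\delta_{\pi k+h}-\delta_{\pi k-h}\big).$$
The function $\widetilde f$ is even and rapidly decreasing, so the terms $k$ and $-k$ of $\langle\Delta_{e_0},\widetilde f\rangle$ agree.
\end{proof}

For $\bk\in\RR^n$ define
$$F_\bk(x)=\Phi(x)+\ii\sum_{i=1}^n\frac{p_ix_i^2-2\pi k_ix_i+\pi^2k_i^2p_i'}{2q_i}$$
and
$$I^K_\bk=\frac1{\prod_i\sqrt{2\pi hq_i}}\int_{\RR^n}\psi(x)\,e^{F_\bk(x)/h}B^K(x,h)\prod_{i=1}^n2\ii\sin\frac{\pi k_ip_i'-x_i}{q_i}\,dx.$$

\begin{proposition}\label{poisson}
Summing over all $\bk$ with positive odd entries, we have
$$\RT_r(M,K)=\omega_r\sum_\bk(-1)^{\sum_i\frac{k_i-1}2}I^K_\bk+O\big(e^{(cv_8-\epsilon)/h}\big).$$
\end{proposition}

\begin{proof}
Insert Proposition \ref{local} into (\ref{surg}). The vectors $v_{p_i/q_i}$ have length $1$ and the number of colors is polynomial in $r$, so the error stays negligible. The function $\psi e^{\Phi/h}B^K$ is even, so Lemma \ref{weil} applies in each variable. The kernel at $y=\pi k\pm h$ is the kernel at $y=\pi k$ multiplied by $e^{\pm\ii(\pi kp'-x)/q}e^{\ii hp'/2q}$. The difference produces the sine, and the last factor is absorbed in $\omega_r$.
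\end{proof}

\section{Asymptotics of the invariants}

Put
$$\lambda_i=-\ii\Big(\frac{p_i}{q_i}+\tau_i\Big),\qquad\xi_i=\frac{\pi k_i}{q_i},\qquad\alpha=\min_i\im\tau_i.$$
Then $\re\lambda_i=\im\tau_i\geq\alpha$ and $\xi_i/|\lambda_i|=\pi k_i/\ell_i$. By (\ref{taylor}), up to a purely imaginary constant,
\begin{equation}\label{Fk}
F_\bk(x)=cv_8-\frac12\sum_i\lambda_ix_i^2-\ii\sum_i\xi_ix_i+E(x).
\end{equation}
Choose $\delta$ so small that the Hessian of $E$ has operator norm at most $\alpha/8$ on $D$. Then
\begin{equation}\label{real}
\re F_\bk(x)\leq cv_8-\frac\alpha4|x|^2\qquad\text{for real }x\in D.
\end{equation}
Since $E$ is even, we also have $\partial_iE=x_i\,e_i(x)$ with $|e_i|\leq\alpha/8$. The numbers $\lambda_i$ need not stay bounded as the slopes vary, and the estimates below are arranged to be uniform in them. The letter $C$ denotes constants that depend only on $N$, and $\eta$ is small in terms of $\delta$ and $N$.

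\subsection{Critical points and critical values}

\begin{proposition}\label{crit}
For real $\bk$ with $0\leq k_i\leq\eta\ell_i$, the function $F_\bk$ has a unique critical point $x^*$ in $D$. It has the following properties.
\begin{enumerate}[(1)]
\item $|x^*|\leq C\eta$ and $|\lambda_i||\im x^*_i|\leq C\eta$. If $k_i>0$, then $\im x^*_i<0$.
\item $\rho_{x^*}=\rho_\bk$ and $\HH(\gamma_i)=2\ii(\pi k_ip_i'-x_i^*)/q_i$.
\item $2F_\bk(x^*)+\ii\CS(N)=\Vol(\rho_\bk)+\ii\CS(\rho_\bk)$.
\item $\Vol(\rho_\bk)$ is strictly decreasing in each $k_i$, and
$$0\leq\Vol(N)-\Vol(\rho_\bk)\leq C\sum_i(k_i/\ell_i)^2.$$
\end{enumerate}
\end{proposition}

\begin{proof}
The critical points are the fixed points of the map $x\mapsto\big((\partial_iE(x)-\ii\xi_i)/\lambda_i\big)_i$. This map has Lipschitz constant at most $1/8$ and sends $0$ to a point of norm at most $\pi\sqrt n\,\eta$. So there is a unique fixed point, and $|x^*|\leq2\pi\sqrt n\,\eta$. It satisfies $x_i^*=-\ii\xi_i/(\lambda_i-e_i(x^*))$, hence
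\begin{equation}\label{imx}
\im x_i^*=-\,\xi_i\,\frac{\re(\lambda_i-e_i)}{|\lambda_i-e_i|^2}.
\end{equation}
This proves (1).

By (\ref{hol}), $2q_i\partial_iF_\bk=\HH(\Upsilon_i)-2\pi\ii k_i$. Thus $\rho_{x^*}=\rho_\bk$, and
$$\HH(v_i)=\frac{2\ii(\pi k_i-p_ix_i^*)}{q_i}.$$
Together with $p_ip_i'+q_iq_i'=1$ this gives (2). Substituting these values in (\ref{CV}) gives (3).

By (3) and the vanishing of $\partial_xF_\bk$ at $x^*$,
$$\frac{\partial\Vol(\rho_\bk)}{\partial k_i}=\frac{2\pi\im x_i^*}{q_i}.$$
By (\ref{imx}) this is negative for $k_i>0$, and at least $-Ck_i/\ell_i^2$. At $\bk=0$ the volume is $2cv_8$, and (4) follows by integration.
\end{proof}

If the $k_i$ are positive integers, then $\HH(u_i)\neq0$. So the peripheral holonomy is diagonalizable and $\rho_\bk(\Upsilon_i)=1$. Thus $\rho_\bk$ is a character of $M$. For long slopes, $\rho_{\mathbf 1}=\rho_M$ by Thurston's hyperbolic Dehn filling theorem.

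\subsection{Asymptotics of the leading Fourier coefficients}

\begin{proposition}\label{lead}
Suppose $0<k_i\leq\eta\ell_i$ for all $i$. Then, up to a negligible error,
$$I^K_\bk=e^{F_\bk(x^*)/h}\,s^K_\bk(h),$$
where $s^K_\bk$ is an analytic symbol whose type depends only on $N$. Up to a constant of norm $1$ independent of $\bk$ and $K$, its leading term is
$$\tr_{\rho_\bk}(K)\,\frac{\prod_i2\sinh\frac{\HH(\gamma_i)}2}{\sqrt{\pm\mathbb T_{(N,\Upsilon)}(\rho_\bk)}}.$$
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: Deforming the contour.}
By (\ref{real}), we may restrict the integral to the cube $\re x^*+[-\delta,\delta]^n$, on which $\psi=1$. Write $x=x^*+w$. Then
$$F_\bk(x^*+w)=F_\bk(x^*)-\frac12\sum_i\lambda_iw_i^2+E_2(w),\qquad|E_2(w)|\leq\frac\alpha{16}|w|^2,$$
and $\re F_\bk(x^*)\leq cv_8$ by Proposition \ref{crit}.

We move the cube in two stages, with $t\in[-\delta,\delta]^n$. First take $w=t-\ii s\im x^*$, where $s$ decreases from $1$ to $0$. By Proposition \ref{crit} (1),
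$$\re\Big(-\frac12\lambda_iw_i^2\Big)\leq-\frac\alpha2t_i^2+C\eta.$$
Next take $w_i=e^{-\frac{\ii s}2\arg\lambda_i}\,t_i$, where $s$ increases from $0$ to $1$. Here
$$\re(\lambda_iw_i^2)=|\lambda_i|\cos\big((1-s)\arg\lambda_i\big)\,t_i^2\geq\alpha t_i^2.$$
During both stages, the boundary of the cube stays in the region
$$\re F_\bk\leq cv_8-\frac{\alpha\delta^2}4+C\eta\leq cv_8-\frac{\alpha\delta^2}8.$$
By Stokes' theorem, the integral changes by a negligible amount.

\medskip
\noindent\textbf{Step 2: Stationary phase.}
On the final contour, $z_i=\sqrt{\lambda_i}\,w_i$ is real and the phase is
$$F_\bk(x^*)-\frac12\sum_iz_i^2+E_2\big((z_i/\sqrt{\lambda_i})_i\big).$$
Since $|\lambda_i|\geq\alpha$, the last term is holomorphic on the complex ball $|z|<\sqrt\alpha\,\delta$. It is at most $|z|^2/16$ there and on the whole contour. On the same ball, the amplitude is a symbol whose type depends only on $N$. The part of the contour where $|z|\geq\sqrt\alpha\,\delta/2$ is negligible, and (S4) applies to the rest. This gives $s^K_\bk$.

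\medskip
\noindent\textbf{Step 3: The leading term.}
By (S4), the leading term is
$$\frac{B^K_0(x^*)\prod_i2\ii\sin\frac{\pi k_ip_i'-x_i^*}{q_i}}{\sqrt{\det\big(-q_i\partial_i\partial_jF_\bk(x^*)\big)}},$$
where the square root is continuous in $\bk$. By Proposition \ref{crit} (2), the $i$-th sine factor is $2\sinh(\HH(\gamma_i)/2)$. By (\ref{hol}), $q_i\partial_i\partial_jF_\bk=\ii\,\partial\HH(\Upsilon_i)/\partial\HH(u_j)$. Now use the value of $B^K_0$ from Propositions \ref{symbol} and \ref{local}, together with (\ref{tor}).
\end{proof}

\subsection{Estimate of other Fourier coefficients}

\begin{proposition}\label{other}
The sum of $|I^K_\bk|$ over all $\bk$ with positive odd entries such that $k_i>\eta\ell_i$ for some $i$ is negligible.
\end{proposition}

\begin{proof}
Suppose $k_i>\eta\ell_i$, that is, $\xi_i>\pi\eta|\lambda_i|$. On the polydisc $\{|x_j|\leq\eta\text{ for all }j\}$ we have
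$$|\lambda_ix_i|+|\partial_iE|\leq\tfrac98\eta|\lambda_i|<\tfrac12\xi_i.$$
By (\ref{Fk}), $\im\partial_iF_\bk\leq-\xi_i/2\leq-\alpha\eta$ there.

Choose a smooth function $\phi:\RR^n\to[0,\eta/2]$ which is supported in $[-\eta/2,\eta/2]^n$ and equals $\eta/2$ on $[-\eta/4,\eta/4]^n$. Deform the contour by $x_i\mapsto x_i-\ii\phi(x)$. This lowers $\re F_\bk$ by at least $\alpha\eta\phi(x)$. Together with (\ref{real}), it gives $\re F_\bk\leq cv_8-\alpha\eta^2/64$ on the new contour. Hence
$$|I^K_\bk|=O\big(h^{-n/2}e^{(cv_8-\alpha\eta^2/64)/h}\big)$$
uniformly in $\bk$.

To sum these bounds, integrate by parts $2n+2$ times against $e^{-\ii\sum\xi_jx_j/h}$ on the real contour. Each step gains a factor $O(h/|\bk|)$ and loses a factor $O(1/h)$. So
$$|I^K_\bk|=O\big(h^{-n/2}|\bk|^{-2n-2}e^{cv_8/h}\big).$$
The geometric mean of the two bounds is summable over $\bk$, and its sum is negligible.
\end{proof}

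\subsection{The proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{poisson}, \ref{lead} and \ref{other}. Since $1/h=r/2\pi$, Proposition \ref{crit} (3) gives
$$e^{F_\bk(x^*)/h}=e^{-\frac{\ii r}{4\pi}\CS(N)}\,e^{\frac r{4\pi}(\Vol(\rho_\bk)+\ii\CS(\rho_\bk))}.$$
We absorb the first factor in $C_r$. The type of $s^K_\bk$ depends only on $N$. So by (S1) there is $\sigma>0$, depending only on $N$, such that the coefficients of its expansion in $1/r$ are $O(\sigma^{-j}j!)$, and such that truncation at $j\leq\sigma r$ makes a negligible error.

All errors are now $O(e^{\frac r{4\pi}(\Vol(N)-\epsilon)})$, with $\epsilon$ depending only on $N$. The finitely many terms with $\Vol(\rho_\bk)\leq\Vol(N)-\epsilon$ can be put into the error. This gives the expansion in (2). We have $\re\HH(\gamma_i)=2\im x_i^*/q_i\neq0$, so $S^\emptyset_{\bk,0}\neq0$.

Part (1) follows from Proposition \ref{crit} (4), once $\eta'\leq\eta$ satisfies $Cn\eta'^2<\epsilon$. Finally, take $\ell_0\geq3/\eta'$ large enough for Thurston's theorem to apply.
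\end{proof}

\begin{proof}[Proof of Theorems \ref{length} and \ref{second}]
By Theorem \ref{main} (1), the index $\mathbf 1$ lies in $\mathcal K$, and its volume is strictly larger than all the others. So $\RT_r(M,K)/\RT_r(M)$ is asymptotic to the quotient of the series $\sum_jS^K_{\mathbf 1,j}r^{-j}$ by the series $\sum_jS^\emptyset_{\mathbf 1,j}r^{-j}$. The constant term of this quotient is $\tr_{\rho_M}(K)$, which proves Theorem \ref{length}.

Since $\eta'\ell_i\geq3$, the set $\mathcal K\smallsetminus\{\mathbf 1\}$ is not empty. After $G_r$ is subtracted, the term $\bk^*$ is exponentially larger than the remaining terms and the error, and its leading coefficient is not zero. This proves Theorem \ref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
For $\bk\in\mathcal K$ put $\mathcal V_\bk=\Vol(\rho_\bk)+\ii\CS(\rho_\bk)$ and $z_\bk=e^{\mathcal V_\bk/2\pi}$. If $r=2m+1$, then $e^{r\mathcal V_\bk/4\pi}=e^{\mathcal V_\bk/4\pi}z_\bk^m$. For each value $z$ taken by the $z_\bk$, define the formal series
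$$\mathcal S_z(K)=\sum_{z_\bk=z}e^{\mathcal V_\bk/4\pi}\sum_{j\geq0}S^K_{\bk,j}r^{-j}\in\CC[[1/r]].$$
Extend $\mathcal S_z$ linearly over $\CC[A^{\pm1}]$ by putting $A=e^{\pi\ii/r}$. By (S1) and (S2), Theorem \ref{main} (2) holds for such linear combinations of links.

Let $\kappa$ be a linear combination with $\RT_r(M,\kappa)=0$ for all large odd $r$. We claim that all $\mathcal S_z(\kappa)$ vanish. If not, consider the nonzero series for which $|z|$ is largest, and the lowest power of $1/r$ that occurs in them. Theorem \ref{main} (2) then gives a sum $\sum_zc_z(z/|z|)^m$, with distinct frequencies and coefficients not all zero, which tends to $0$ as $m\to\infty$. This is impossible, and the claim follows.

The functionals $\mathcal S_z$ are linearly independent. Indeed, their constant terms are combinations, with nonzero coefficients, of the functions $K\mapsto\tr_{\rho_\bk}(K)$ over disjoint sets of indices. On parallel copies of the curves $u_i$ with color $2$, these functions give all monomials in the numbers $1+2\cos2x_i^*$. The points $x^*$ are distinct and small, and $\im x_i^*<0$, so these monomials separate the indices $\bk$.

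Hence the dimension of the span is at least the number of values $z$. Choose $i$ with $\ell_i$ largest. Let $k_i$ run through the odd integers up to $\eta'\ell_i$, and set the other entries equal to $1$. By Theorem \ref{main} (1), this gives at least $\eta'\ell_i/3$ distinct values of $|z|$.
\end{proof}

\end{document}
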